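# The missing factor in the read-k tail bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gavinsky, Lovett, Saks and Srinivasan proved that the sum of a read-$k$ family of $r$ indicators has tail at most $e^{-I}$, where $I=D(q\|p)\,r/k$. We improve this to $Ce^{-I}/\sqrt{1+I}$, where $C$ depends only on the odds ratio of $q$ and $p$. For fixed $p,q$ this gains a factor of order $\sqrt{k/r}$ and determines the worst-case tail up to a constant, uniformly in $k$ and $r$. We also show that sums of bounded read-$k$ families have tails at most an absolute constant times the Gaussian tail. Both results follow from a weak-type refinement of Finner's inequality.

## 1. Introduction

Let $X_1,\dots,X_m$ be independent, and let $Y_j$ be a function of $X_{P_j}=(X_i)_{i\in P_j}$ for $j\in[r]$. The family is *read-$k$* if each $i$ lies in at most $k$ of the sets $P_j$. Put $Y=\sum_jY_j$.

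### Known results

Gavinsky, Lovett, Saks and Srinivasan [7] proved that if the $Y_j$ are indicators, $\mathbb EY=pr$ and $p<q<1$, then
$$\mathbb P(Y\ge qr)\le e^{-I},\qquad I=\frac rk\,D(q\|p),\tag{1}$$
and likewise for the lower tail. Here $D(q\|p)=q\log\frac qp+(1-q)\log\frac{1-q}{1-p}$.

Finner's inequality [5] gives a more general bound; see [3, 8, 12]. Suppose $f_j$ depends only on $X_{P_j}$, and the weights $c_j>0$ satisfy $\sum_{j:\,i\in P_j}c_j\le1$ for all $i$. Then
$$\mathbb P\Big(\sum_jc_jf_j\ge t\Big)\le e^{\Gamma-t}\qquad\text{whenever }\ \Gamma\ge\sum_jc_j\log\mathbb Ee^{f_j}.\tag{2}$$
This yields (1) for $[0,1]$-valued variables. If $Y_j$ lies in an interval of length $\beta_j$, it also yields
$$\mathbb P(Y-\mathbb EY\ge x\sigma)\le e^{-x^2/2}\quad(x\ge0),\qquad \sigma^2=\frac k4\sum_j\beta_j^2.\tag{3}$$
Recent work relaxes the independence of the $X_i$ to negative dependence [3] or limited independence [10]. To my knowledge, (1)–(3) remain the best known large-deviation bounds for general read-$k$ families.

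The exponent in (1) is optimal. For *independent* summands, however, these bounds miss a factor of order $1/\sqrt I$, or $1/x$. This is the subject of work by Bahadur and Rao [1], Pinelis [9], Talagrand [11] and Bentkus [2]. Those results and their martingale versions do not cover read-$k$ families. Already for $k=2$, every pair of the $Y_j$ may be dependent, and arbitrarily many inputs may each be able to change $Y$ by $2$.

### New results

We insert the missing factor in all three bounds. Throughout, $A$ denotes an absolute constant whose value may change.

**Theorem 1.** Let $Y_1,\dots,Y_r$ be a $[0,1]$-valued read-$k$ family with $\mathbb EY=pr$. Let $0<p<q<1$ and $R=\frac{q(1-p)}{p(1-q)}$. Then
$$\mathbb P(Y\ge qr)\le (2R)^A\,\frac{e^{-I}}{\sqrt{1+I}},\qquad I=\frac rkD(q\|p).$$
If $n=r/k$ and $qn$ are integers, then the supremum over all such families satisfies
$$\mathbb P(\mathrm{Bin}(n,p)\ge qn)\ \le\ \sup\mathbb P(Y\ge qr)\ \le\ (2R)^{A}\,\mathbb P(\mathrm{Bin}(n,p)\ge qn).$$

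The lower tail follows by applying the theorem to $1-Y_j$. Thus the worst-case tail is determined up to a constant factor whenever $R$ is bounded. This includes all fixed $p,q$, moderate deviations $q\to p$, and the sparse regime $p\to0$ with $q/p$ bounded.

**Theorem 2.** For every read-$k$ family as in (3) with $\sigma>0$, and every $x\ge0$,
$$\mathbb P(Y-\mathbb EY\ge x\sigma)\le A\,\mathbb P(\mathcal N(0,1)\ge x).$$

**Theorem 3.** In the setting of (2), suppose each $f_j$ has mean zero and takes values in an interval of length $\Lambda$, where $\Lambda\ge1$. Then
$$\mathbb P\Big(\sum_jc_jf_j\ge t\Big)\le e^{A\Lambda}\,\frac{e^{\Gamma-t}}{\sqrt{1+\Gamma}}.$$

No constant depends on $k$, $r$, $m$ or the sets $P_j$. The constant $A$ is large and has not been optimized. Theorem 1 improves on (1) once $I$ exceeds a fixed power of $2R$. I do not know whether its dependence on $R$ is necessary.

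### Method

As in [1, 11], we tilt the measure and prove that the tilted sum is spread out. If Finner's inequality is far from equality, the slack already supplies the missing factor. If it is close to equality, we show that the functions reading a given input have nearly the same martingale increment at that input (Sections 3 and 4). Lindeberg's method and an induction on scales then finish the proof (Section 5).

Extracting stability from the chain-rule proof of Shearer's lemma is an idea of Ellis, Friedgut, Kindler and Yehudayoff [4]. Here we need estimates that are independent of the set system.

## 2. Setup and reduction

Fix $\Lambda\ge1$. We write $a\lesssim b$ for $a\le e^{A\Lambda}b$, and $a\asymp b$ if also $b\lesssim a$. The letter $C$ denotes a factor of the form $e^{A\Lambda}$. We work with finitely valued $X_i$, each value having positive probability. The general case is recovered at the end of this section.

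Write $f^B=\mathbb E[f\mid X_B]$ and $\|f\|^2=\mathbb Ef^2$, and let $\mathbb E_i$ denote integration over $X_i$ alone. Note that $(f^B)^{B'}=f^{B\cap B'}$.

### Densities

A *density* is a function $F>0$ with $\mathbb EF=1$. Put $\mathbb E_Ff=\mathbb E[Ff]$, and let $\operatorname{Var}_F$ be the corresponding variance. Define
$$D(F\|G)=\mathbb E_F\log\frac FG,\quad D(F)=D(F\|1),\quad V(F)=\operatorname{Var}_F(\log F),\quad z_i(F)=\frac{F^{[i]}}{F^{[i-1]}}.$$

Let $\mathcal D$ be the class of densities with $\max F\le e^\Lambda\min F$. It is convex, closed under $F\mapsto F^B$, and closed under fixing some coordinates and renormalizing. For $F\in\mathcal D$, both $F$ and $z_i(F)$ take values in $[e^{-\Lambda},e^\Lambda]$, and $V(F)\le\Lambda^2/4$.

On that interval $u\log(u/u')-u+u'\asymp(u-u')^2$, and $\log$ is bi-Lipschitz. Hence, for $F,G\in\mathcal D$,
$$D(F\|G)\asymp\|F-G\|^2,\qquad V(F)\asymp\|F-1\|^2\asymp\|\log F\|^2.\tag{4}$$

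### Covers

A *cover* is a finite family $(c_j,P_j)$ with $c_j>0$, $P_j\subseteq[m]$ and $\sum_{j\ni i}c_j=1$ for every $i$. Here $j\ni i$ abbreviates $i\in P_j$. When $i$ is understood, we write $\langle g_j\rangle=\sum_{j\ni i}c_jg_j$. We use two standard facts.

**(F)** If $H_j>0$ depends only on $X_{P_j}$, then $\prod_j(H_j^{[i]})^{c_j}$, for $0\le i\le m$, is a supermartingale. Indeed, by AM–GM the ratio of consecutive terms is at most $\langle H_j^{[i]}/H_j^{[i-1]}\rangle$, which has conditional mean $1$. In particular $\mathbb E\prod_jH_j^{c_j}\le\prod_j(\mathbb EH_j)^{c_j}$, which is Finner's inequality.

**(V)** For every $f$, $\sum_jc_j\operatorname{Var}(f^{P_j})\le\operatorname{Var}f$. Indeed, the orthogonal Hoeffding decomposition $f=\sum_Sf_S$ satisfies $f^B=\sum_{S\subseteq B}f_S$, and for $S\ne\emptyset$,
$$w(S):=\sum_{j:\,S\subseteq P_j}c_j\le1.$$

### The weak-type inequality

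A *system* is a cover together with densities $F_j\in\mathcal D$, where $F_j$ depends only on $X_{P_j}$. Put
$$W=\prod_jF_j^{c_j},\qquad v=\sum_jc_jV(F_j).$$
Finner's inequality says that $\mathbb EW\le1$. Our main technical result is the following.

**Theorem 4.** For every system and every real $t$,
$$\mathbb E[W;\ t\le\log W\le t+1]\lesssim(1+v)^{-1/2}.$$

**Proof of Theorem 3.** Complete the weights to a cover by adding singleton sets carrying the function $0$. Put $F_j=e^{f_j}/\mathbb Ee^{f_j}$. By (4),
$$\Gamma_0:=\sum_jc_j\log\mathbb Ee^{f_j}=\sum_jc_jD(1\|F_j)\asymp v.$$
Summing Theorem 4 over unit intervals gives $\mathbb P(\log W\ge s)\lesssim e^{-s}(1+\Gamma_0)^{-1/2}$. Take $s=t-\Gamma_0$, and use that $e^\Gamma/\sqrt{1+\Gamma}$ increases on $[0,\infty)$.

For general $X_i$, approximate the $f_j$ almost surely by their conditional expectations on products of finite $\sigma$-fields. This preserves the hypotheses and does not increase $\mathbb Ee^{f_j}$. Apply the finite case with any $t'<t$, pass to the limit, and let $t'\uparrow t$. ∎

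**Proof of Theorem 1.** Take $c_j=1/k$, $\lambda=\log R$, $\Lambda=\max(1,\lambda)$ and $f_j=\lambda(Y_j-\mathbb EY_j)$. By convexity of $\exp$ and concavity of $\log$, we may take
$$\Gamma=\tfrac rk\big(\log(1-p+pR)-\lambda p\big)=\tfrac rkD(p\|q).$$
The event $Y\ge qr$ corresponds to $t=\lambda(q-p)r/k=\Gamma+I$. Also $\Gamma\asymp I$, by (4) on a two-point space. The first assertion now follows from Theorem 3.

The family consisting of $k$ copies of each of $n$ independent Bernoulli$(p)$ variables attains the binomial tail. Zubkov and Serov [13] proved that, when $qn$ is an integer and $p<q<1$,
$$\mathbb P(\mathrm{Bin}(n,p)\ge qn)\ge\mathbb P\big(\mathcal N(0,1)\ge\sqrt{2nD(q\|p)}\big).$$
The right side is at least an absolute constant times $e^{-I}/\sqrt{1+I}$. This gives the second assertion. ∎

**Proof of Theorem 2.** Take $c_j=1/k$ and $f_j=(kx/\sigma)(Y_j-\mathbb EY_j)$. The event is $\sum_jc_jf_j\ge x^2$. The range lengths $\ell_j=kx\beta_j/\sigma$ satisfy $\sum_jc_j\ell_j^2/8=x^2/2$.

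Let $J$ be the part of this last sum coming from indices with $\ell_j>16$. Those indices contribute at most $\sum_{\ell_j>16}c_j\ell_j\le J/2$ to $\sum_jc_jf_j$. Apply Theorem 3 to the remaining indices with $\Lambda=16$ and $t=x^2-J/2$. Hoeffding's lemma allows $\Gamma=x^2/2-J$. The resulting bound is
$$\frac{Ae^{-x^2/2}}{\sqrt{(1+\Gamma)e^{J}}}\le\frac{Ae^{-x^2/2}}{\sqrt{1+x^2/2}},$$
which is at most an absolute constant times the Gaussian tail. ∎

The rest of the paper proves Theorem 4.

## 3. Near equality in Finner's inequality

Fix a cover. For a density $F$ and $i\in B$, put
$$\iota_i(F,B)=\mathbb E_F\log\frac{z_i(F)}{z_i(F^B)}.$$
Under $F$, the function $z_i(F^B)$ is the conditional density of $X_i$ given $X_{B\cap[i-1]}$. So $\iota_i(F,B)$ is the minimum of $\mathbb E_F\log(z_i(F)/z)$ over positive functions $z$ of $X_{B\cap[i]}$ with $\mathbb E_iz=1$. In particular, it is nonnegative and nonincreasing in $B$.

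Since $\log F=\sum_i\log z_i(F)$, we have
$$\Delta(F):=D(F)-\sum_jc_jD(F^{P_j})=\sum_i\big\langle\iota_i(F,P_j)\big\rangle\ge0.\tag{5}$$
This is the Llewellyn–Radhakrishnan proof of Shearer's inequality. It also gives
$$\Delta(F^B)\le\Delta(F)\quad\text{for every }B.\tag{6}$$
To see this, order the coordinates with $B$ first. The sum in (5) for $F^B$ then consists of the terms $i\in B$ of the sum for $F$.

More generally, for densities $G_j$ depending only on $X_{P_j}$,
$$D(F)-\sum_jc_j\mathbb E_F\log G_j=\Delta(F)+\sum_jc_jD(F^{P_j}\|G_j)=\sum_i\Big\langle\mathbb E_F\log\frac{z_i(F)}{z_i(G_j)}\Big\rangle.\tag{7}$$

Now let $F\in\mathcal D$. If $z$ is a function of $X_{[i]}$ with values in $[e^{-\Lambda},e^\Lambda]$ and $\mathbb E_iz=1$, then, as in (4),
$$\mathbb E_F\log\big(z_i(F)/z\big)\asymp\|z_i(F)-z\|^2.\tag{8}$$
It follows that $\iota_i(F,B)\asymp\|z_i(F)-z_i(F)^B\|^2$. For the lower bound, use that conditional expectation is the best $L^2$ approximation. For the upper bound, take $z=z_i(F)^B$ in the minimum above.

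Let $z_{i,S}$ be the Hoeffding components of $z_i(F)$. Since $\mathbb E_iz_i(F)=1$, every nonconstant component has $i\in S$. Therefore
$$\iota_i(F,B)\asymp\sum_{S\ni i,\ S\not\subseteq B}\|z_{i,S}\|^2,\qquad \Delta(F)\asymp\sum_i\sum_{S\ni i}(1-w(S))\|z_{i,S}\|^2.\tag{9}$$

**Lemma 5.** Suppose a system has $\mathbb EW\ge e^{-\delta}$, where $0\le\delta\le v$. Then
$$\text{(a)}\quad\sum_jc_j\Delta(F_j)\lesssim\sqrt{\delta v},\qquad\qquad\text{(b)}\quad\sum_{j,j'}c_jc_{j'}\big\|F_j^{P_{j'}}-F_{j'}^{P_j}\big\|^2\lesssim\delta.$$

**Proof.** Let $Q=W/\mathbb EW$, which need not lie in $\mathcal D$, and let $\delta_j=D(Q^{P_j}\|F_j)$. By (7),
$$\Delta(Q)+\sum_jc_j\delta_j=-\log\mathbb EW\le\delta.\tag{10}$$

(a) Select each index $j$ independently with probability $1-e^{-c_j}$, and let $U$ be the union of the selected sets $P_j$. Every $i$ lies in $U$ with probability $\rho=1-e^{-1}$. For any density $F$, define
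$$\Delta^*(F):=\rho D(F)-\mathbb E_UD(F^U)=\sum_i\mathbb E_U\big[\iota_i(F,U);\ i\in U\big].$$
If $i\in U$, then $U$ contains a selected set $P_j$ with $j\ni i$. Monotonicity of $\iota_i$ and the bound $1-e^{-c_j}\le c_j$ give $\Delta^*(Q)\le\Delta(Q)$. Together with (6), this yields
$$\sum_jc_j\Delta^*(Q^{P_j})=\rho\big(D(Q)-\Delta(Q)\big)-\mathbb E_U\big[D(Q^U)-\Delta(Q^U)\big]\le2\delta.\tag{11}$$

We next replace $Q^{P_j}$ by $F_j$. For $B\subseteq P_j$, put $g=Q^B$ and $f=F_j^B$. Then $\|\sqrt g-\sqrt f\|^2\le D(g\|f)\le\delta_j$, and
$$D(g)-D(f)=D(g\|f)+\mathbb E\Big[\big((\sqrt g-\sqrt f)^2+2\sqrt f(\sqrt g-\sqrt f)\big)\log f\Big].$$
By Cauchy–Schwarz and (4), $|D(g)-D(f)|\lesssim\delta_j+\sqrt{\delta_jV(F_j)}$. Use this for $B=P_j$ and $B=P_j\cap U$. Then (10), (11) and Cauchy–Schwarz give
$$\sum_jc_j\Delta^*(F_j)\lesssim\delta+\sqrt{\delta v}\lesssim\sqrt{\delta v}.$$

It remains to show that $\Delta(F)\lesssim\Delta^*(F)$ for $F\in\mathcal D$. By (9), it suffices to prove, for $i\in S$, that
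$$\mathbb P(i\in U,\ S\not\subseteq U)\ge e^{-2}(1-w(S)).$$
For each $j\ni i$ with $S\not\subseteq P_j$, fix $i'\in S\setminus P_j$. Consider the event that $j$ is selected and no other selected set contains $i$ or $i'$. Its probability is at least $(1-e^{-c_j})e^{-(2-c_j)}\ge e^{-2}c_j$. These events are disjoint, and each implies $i\in U$ and $S\not\subseteq U$. The weights $c_j$ involved sum to $1-w(S)$.

(b) Put $h_j=Q^{P_j}-F_j$ and $a=e^{-\Lambda}/2$. Then
$$1+ah_j=aQ^{P_j}+(1-aF_j),\qquad 1=aF_j+(1-aF_j).$$
Joint convexity of relative entropy gives $D(1+ah_j)\le a\delta_j$. Apply (5) to the density $1+ah_j$, and use $u\log u-u+1\ge\frac14\min\{1,(u-1)^2\}$. We obtain
$$\sum_{j'}c_{j'}\,\mathbb E\min\big\{1,(h_j^{P_{j'}})^2\big\}\lesssim\delta_j.$$
The function $F_j^{P_{j'}}-F_{j'}^{P_j}$ is bounded by $e^\Lambda$ and equals $h_{j'}^{P_j}-h_j^{P_{j'}}$. So its square is at most $C\min\{1,(h_j^{P_{j'}})^2\}+C\min\{1,(h_{j'}^{P_j})^2\}$. Summing and using (10) proves (b). ∎

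## 4. The readers of an input have nearly equal increments

For $F\in\mathcal D$, define
$$\mu_i(F)=\mathbb E_F[\log F\mid X_{[i]}],\qquad V_i(F)=\operatorname{Var}_F(\log F\mid X_{[i]}),$$
with increments $a_i(F)=\mu_i(F)-\mu_{i-1}(F)$ and $b_i(F)=V_i(F)-V_{i-1}(F)$. Then $|a_i|\le\Lambda$ and $|b_i|\le\Lambda^2/4$. The tower rule and the law of total variance give
$$\mathbb E_i[z_ia_i]=0,\qquad\mathbb E_i[z_i(b_i+a_i^2)]=0.\tag{12}$$
Put
$$s_i(F)=\mathbb E_i\big[(z_i-1)^2+a_i^2+b_i^2\big],\qquad s(F)=\sum_is_i(F).$$
Note that $s_i$ is a function of $X_{[i-1]}$. If $F$ depends only on $X_B$, then so do all these quantities, and $z_i-1=a_i=b_i=0$ for $i\notin B$.

For a system, define
$$M_i=\prod_j(F_j^{[i]})^{c_j},\qquad\bar s_i=\langle s_i(F_j)\rangle,\qquad d_i=\mathbb E_i\big[\langle a_i(F_j)^2\rangle-\langle a_i(F_j)\rangle^2\big].$$
The quantity $d_i$ measures the disagreement among the readers of $X_i$. This section proves the following.

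**Proposition 6.** If $v\ge1$ and $\mathbb EW\ge e^{-\sqrt v}$, then
$$\sum_i\mathbb E[M_{i-1}\bar s_i]\lesssim v,\qquad\sum_i\mathbb E[M_{i-1}d_i]\lesssim v^{23/24}.$$

We need three lemmas. The first uses Garsia's energy argument [6].

**Lemma 7.** There is $\eta_0\gtrsim1$ such that $\mathbb Ee^{\eta_0s(F)}\le1+CV(F)$ for all $F\in\mathcal D$.

**Proof.** The three martingales $(F(\log F)^l)^{[i]}$, for $l=0,1,2$, are bounded by $C$. By (4), their terminal variances are at most $CV(F)$. The quantities $\mu_i$ and $V_i$ are fixed $C$-Lipschitz functions of these martingales, and $|z_i-1|\le C|F^{[i]}-F^{[i-1]}|$. Orthogonality of martingale increments therefore gives
$$\mathbb Es(F)\lesssim V(F),\qquad\mathbb E\Big[\sum_{i'\ge i}s_{i'}\,\Big|\,X_{[i-1]}\Big]\le C.$$
Now $s(F)^n\le n!\sum_{i_1\le\dots\le i_n}s_{i_1}\cdots s_{i_n}$. Conditioning successively, starting with the last factor, gives $\mathbb Es(F)^n\le n!\,C^{n-1}\mathbb Es(F)$. Sum the exponential series with $\eta_0=1/(2C)$. ∎

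**Lemma 8.** There is $\eta\gtrsim1$ with the following property. Let $F\in\mathcal D$, let $(c_u,B_u,G_u)$ be any system, and put
$$V=V(F),\qquad\varepsilon=D(F)-\sum_uc_u\mathbb E_F\log G_u,\qquad T=s(F)+\sum_uc_us(G_u).$$
Then
$$\log\mathbb Ee^{\eta T}\le(V+\varepsilon)/\Lambda^2.\tag{13}$$
If moreover $\varepsilon\le V$, then
$$\mathbb E\big[T+T^3+Te^{\eta T/2}\big]\lesssim V,\tag{14}$$
$$\sum_i\Big\|a_i(F)-\sum_{u\ni i}c_ua_i(G_u)\Big\|^2\lesssim\sqrt{\varepsilon V}.\tag{15}$$

**Proof.** By (4), (V) and (7),
$$\sum_uc_uV(G_u)\lesssim\sum_uc_u\big(\operatorname{Var}F^{B_u}+\|F^{B_u}-G_u\|^2\big)\lesssim V+\varepsilon.$$
Cauchy–Schwarz, (F) and Lemma 7 now give $\log\mathbb Ee^{\eta_0T/2}\le C(V+\varepsilon)$. Jensen's inequality gives (13) with $\eta=\eta_0/(2C\Lambda^2)$.

If $\varepsilon\le V$, the right side of (13) is at most $2V/\Lambda^2\le1/2$. Hence $\mathbb Ee^{\eta T}-1\le4V$, which implies (14).

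For (15), let brackets denote averages over $u\ni i$, and put
$$K_i=\big\langle\mathbb E_i(z_i(F)-z_i(G_u))^2\big\rangle,\qquad K=\sum_iK_i.$$
Then $K\le2T$, and $\mathbb EK\lesssim\varepsilon$ by (7) and (8). Define
$$\xi_i=a_i(F)-\langle a_i(G_u)\rangle,\qquad\zeta_i=\log z_i(F)-\langle\log z_i(G_u)\rangle.$$
We have $\sum_i\|\zeta_i\|^2\lesssim\mathbb EK\lesssim\varepsilon$. Both $\sum_i\xi_i$ and $\sum_i\zeta_i$ equal $\log F-\sum_uc_u\log G_u$ up to additive constants. So $\sum_i(\xi_i-\zeta_i)$ is constant.

Let $g_i=\mathbb E_i[z_i(F)(\xi_i-\zeta_i)]$, the conditional mean of $\xi_i-\zeta_i$ given $X_{[i-1]}$ under $F$. By (12),
$$\big|\mathbb E_i[z_i(F)\xi_i]\big|=\big|\big\langle\mathbb E_i[(z_i(F)-z_i(G_u))\,a_i(G_u)]\big\rangle\big|\le\sqrt{K_i\langle s_i(G_u)\rangle}.$$
Also $0\le\mathbb E_i[z_i(F)\zeta_i]\lesssim K_i$, as in (4). Thus $\sum_i|g_i|\lesssim\sqrt{KT}+K\lesssim\sqrt{KT}$.

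Under $F$, the variables $\xi_i-\zeta_i-g_i$ are martingale differences whose sum is a constant minus $\sum_ig_i$. Therefore
$$\sum_i\mathbb E_F(\xi_i-\zeta_i)^2=\operatorname{Var}_F\Big(\sum_ig_i\Big)+\sum_i\mathbb E_Fg_i^2\lesssim\mathbb E[KT]\le\sqrt{2\,\mathbb EK\,\mathbb ET^3}\lesssim\sqrt{\varepsilon V}.$$
Since $F\ge e^{-\Lambda}$ and $\varepsilon\le\sqrt{\varepsilon V}$, this proves (15). ∎

The next lemma inserts the weights $M_{i-1}$.

**Lemma 9.** In any system, let $e_{j,i}\ge0$ depend only on $X_{P_j\cap[i-1]}$, and put $\mathcal E_j=\sum_ie_{j,i}$. Then
$$\sum_i\mathbb E\Big[M_{i-1}\sum_jc_je_{j,i}\Big]\le1+e^\Lambda\sum_jc_j\log\mathbb Ee^{\mathcal E_j}.$$

**Proof.** Let $L=\sum_jc_j\log\mathbb E_{F_j}e^{\mathcal E_j}\ge0$. For $0\le i<m$, put $Z_i=\sum_jc_j\sum_{i'\le i+1}e_{j,i'}$, which is a function of $X_{[i]}$.

By (F), both $M_i$ and $\prod_j\big((F_je^{\mathcal E_j})^{[i]}\big)^{c_j}$ are supermartingales. They start at $1$ and $e^L$ respectively, and the second is at least $M_ie^{Z_i}$. Let $\tau_t$ be the first $i$ with $Z_i>t$. By optional stopping, the left side of the lemma is
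$$\int_0^\infty\mathbb E[M_{\tau_t};\ \tau_t<\infty]\,dt\le\int_0^\infty\min\{1,e^{L-t}\}\,dt=1+L.$$
Finally, $\mathbb E_{F_j}e^{\mathcal E_j}\le1+e^\Lambda(\mathbb Ee^{\mathcal E_j}-1)\le(\mathbb Ee^{\mathcal E_j})^{e^\Lambda}$ by Bernoulli's inequality. ∎

**Proof of Proposition 6.** The first bound follows from Lemmas 7 and 9 with $e_{j,i}=\eta_0s_i(F_j)$. For the second, we compare each increment with an average of a symmetric function of many readers.

*Step 1: symmetric approximations.* Let $N=\lceil v^{1/12}\rceil$. For indices $j_0,\dots,j_N$, put
$$B=\bigcap_{l=0}^NP_{j_l},\qquad G_{j_0,\dots,j_N}=\frac1{N+1}\sum_{l=0}^NF_{j_l}^B\in\mathcal D.$$
This density is symmetric in its indices.

For $u=(j_1,\dots,j_N)$, let $c_u=\prod_{l\ge1}c_{j_l}$ and $B_u=\bigcap_{l\ge1}P_{j_l}$. These form a cover, in which $w(S)$ is replaced by $w(S)^N$. Write $\Delta_N$ for the quantity (5) of this cover. Since $1-w^N\le N(1-w)$, (9) gives $\Delta_N(F_j)\lesssim N\Delta(F_j)$.

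Apply Lemma 8 to $F_j$ and the system $(c_u,B_u,G_{j,u})_u$. Denote the resulting quantities by $\varepsilon_j$ and $T_j$. By (7),
$$\varepsilon_j=\Delta_N(F_j)+\sum_uc_uD(F_j^{B_u}\|G_{j,u}).$$
By (4), convexity and symmetry, the last sum is at most $C\sum_uc_u\|F_j^B-F_{j_1}^B\|^2$, where $B=P_j\cap B_u$. The function $F_j^B-F_{j_1}^B$ is the conditional expectation of the mean-zero function $F_j^{P_{j_1}}-F_{j_1}^{P_j}$ on the coordinates in $\bigcap_{l\ge2}P_{j_l}$. Applying (V) to the cover formed by these intersections gives
$$\varepsilon_j\lesssim N\Delta(F_j)+\sum_{j'}c_{j'}\big\|F_j^{P_{j'}}-F_{j'}^{P_j}\big\|^2.$$
Lemma 5 with $\delta=\sqrt v$ now yields
$$\sum_jc_j\varepsilon_j\lesssim Nv^{3/4}\lesssim v^{5/6}.\tag{16}$$

*Step 2: using the symmetry.* Fix $i$ and the value of $X$. Let $J_1,\dots,J_N$ be independent indices, each equal to $j\ni i$ with probability $c_j$, and let $\mathbf E$ denote expectation over them. For $j,j'\ni i$, put
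$$\alpha_i(j)=\mathbf E\,a_i(G_{j,J_1,\dots,J_N}),\qquad\alpha_i(j,j')=\mathbf E\,a_i(G_{j,j',J_2,\dots,J_N}).$$
Then $\alpha_i(j,j')=\alpha_i(j',j)$.

For fixed $j$, the variables $\alpha_i(j,J_l)-\alpha_i(j)$, for $1\le l\le N$, are the first-order Hoeffding components of $a_i(G_{j,J_1,\dots,J_N})$. They have equal norms, so Bessel's inequality gives
$$\sum_{j'\ni i}c_{j'}\big(\alpha_i(j,j')-\alpha_i(j)\big)^2\le\frac1N\sum_{u\ni i}c_u\,a_i(G_{j,u})^2.\tag{17}$$

Set $e_{j,i}=0$ for $i\notin P_j$. For $i\in P_j$, set
$$e_{j,i}=\sum_{j'\ni i}c_{j'}\,\mathbb E_i\big(a_i(F_j)-\alpha_i(j,j')\big)^2.$$
This depends only on $X_{P_j\cap[i-1]}$. By the symmetry of $\alpha_i(j,j')$,
$$d_i=\frac12\sum_{j,j'\ni i}c_jc_{j'}\,\mathbb E_i\big(a_i(F_j)-a_i(F_{j'})\big)^2\le2\sum_jc_je_{j,i}.\tag{18}$$
By Jensen's inequality, $\mathcal E_j:=\sum_ie_{j,i}\le2T_j$.

*Step 3: exponential moments.* Call $j$ *good* if $\varepsilon_j\le V(F_j)$. If $j$ is not good, (13) gives $\log\mathbb Ee^{\eta\mathcal E_j/8}\le2\varepsilon_j$.

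If $j$ is good, then (14), (15) and (17) give
$$\mathbb E\mathcal E_j\le\sum_{i\in P_j}\|a_i(F_j)-\alpha_i(j)\|^2+\frac{\mathbb ET_j}N\lesssim\sqrt{\varepsilon_jV(F_j)}+\frac{V(F_j)}N.$$
By (16) and Cauchy–Schwarz, $\sum_{j\text{ good}}c_j\mathbb E\mathcal E_j\lesssim v^{11/12}$.

For good $j$, the inequality $e^t-1\le te^t$, Cauchy–Schwarz and (14) also give
$$\log\mathbb Ee^{\eta\mathcal E_j/8}\lesssim\sqrt{\mathbb E\mathcal E_j\cdot\mathbb E[T_je^{\eta T_j/2}]}\lesssim\sqrt{V(F_j)\,\mathbb E\mathcal E_j}.$$
Summing over all $j$,
$$\sum_jc_j\log\mathbb Ee^{\eta\mathcal E_j/8}\lesssim v^{5/6}+\sqrt{v\cdot v^{11/12}}\lesssim v^{23/24}.$$
Apply Lemma 9 to $\eta e_{j,i}/8$ and use (18). ∎

## 5. Proof of Theorem 4

For a system and a real number $y$, define
$$y_i=y+\sum_jc_j\big(\mu_i(F_j)-\mu_0(F_j)\big),\qquad v_i=\sum_jc_jV_i(F_j),\qquad\Phi(y)=\mathbb E[W;\ 0\le y_m\le1].$$
Since $y_m=y+\log W-\sum_jc_jD(F_j)$, we must show that $\sup_y\Phi(y)\lesssim(1+v)^{-1/2}$.

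We first record a crude bound. For $|s|\le1/\Lambda$, (F) and the inequality $e^t\le1+t+t^2$ for $|t|\le1$ give $\mathbb E[We^{s(y_m-y)}]\le e^{s^2v}$. Taking $s=\pm v^{-1/2}$ yields
$$\Phi(y)\le e^{2-|y|/\sqrt v}\qquad\text{if }v\ge\Lambda^2.\tag{19}$$

Let $\varphi_v$ be the centered Gaussian density of variance $v$, and put $\gamma=1/48$. For a finite positive measure $\theta$ on $\mathbb R$, write $|\theta|$ for its mass. Say that $\theta$ *controls scale $n$* if $\Phi\le\varphi_v*\theta$ pointwise for every system with $2^{n-1}<v\le2^n$. We will construct such measures with bounded masses.

**Lemma 10.** Suppose $2^{n-2}\ge\Lambda^2$, $|\theta|\ge1$, and $\theta$ controls scale $n-1$. Then every system with $2^{n-1}<v\le2^n$ satisfies
$$\Phi\le\varphi_v*\theta+C|\theta|\,v^{-1/2-\gamma}.$$

**Proof.** Since $\Phi\le\mathbb EW$, we may assume $\mathbb EW\ge e^{-\sqrt v}$. So Proposition 6 applies.

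Put $H(y,v)=(\varphi_v*\theta)(y)$. Then
$$H\ge0,\qquad\partial_vH=\tfrac12\partial_y^2H,\qquad|\partial_y^lH|\le A|\theta|\,v^{-(l+1)/2}\quad(l\le4).$$

Let $\tau$ be the first $i$ with $v_i\le2^{n-1}$. It exists because $v_m=0$. Since $|v_i-v_{i-1}|\le\Lambda^2/4$, we have $v_\tau>2^{n-2}$.

Given $X_{[\tau]}$, the densities $F_j/F_j^{[\tau]}$ form a system on the same cover, with the exposed coordinates as dummy variables. Its variance parameter is $v_\tau$ and its product is $W/M_\tau$. If $\Phi'$ denotes its function $\Phi$, then
$$\Phi(y)=\mathbb E[M_\tau\Phi'(y_\tau)]\le\mathbb E[M_\tau H(y_\tau,v_\tau)].\tag{20}$$

We estimate the right side one coordinate at a time. Fix $i$, and abbreviate $z_i(F_j),a_i(F_j),b_i(F_j)$ to $z,a,b$. Then
$$y_i-y_{i-1}=\langle a\rangle,\qquad v_i-v_{i-1}=\langle b\rangle,\qquad\omega:=M_i/M_{i-1}=e^{\langle\log z\rangle}.$$
Put $\kappa_i=1-\mathbb E_i\omega=\mathbb E_i[\langle z\rangle-\omega]$. We have
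$$\langle z\rangle-\omega=\omega\Big\langle\frac z\omega-1-\log\frac z\omega\Big\rangle\gtrsim\langle(z-\omega)^2\rangle.$$
Consequently,
$$\mathbb E_i\langle(z-\omega)^2\rangle\lesssim\kappa_i,\qquad\sum_i\mathbb E[M_{i-1}\kappa_i]=1-\mathbb EW\le1.\tag{21}$$

By (12),
$$\mathbb E_i[\omega\langle a\rangle]=\mathbb E_i\big\langle(\omega-z)(a-\langle a\rangle)\big\rangle+\mathbb E_i\big[(\omega-\langle z\rangle)\langle a\rangle\big],$$
$$\mathbb E_i\big[\omega(\langle b\rangle+\langle a\rangle^2)\big]=\mathbb E_i\big\langle(\omega-z)(b+a^2)\big\rangle-\mathbb E_i\big[\omega(\langle a^2\rangle-\langle a\rangle^2)\big].$$
By Cauchy–Schwarz and (21), the absolute values of these two expressions are at most $C(\sqrt{\kappa_id_i}+\kappa_i)$ and $C(\sqrt{\kappa_i\bar s_i}+d_i)$ respectively.

Write $H_i=H(y_i,v_i)$. On the event $\{i\le\tau\}$, which is determined by $X_{[i-1]}$, both $v_{i-1}$ and $v_i$ are at least $v/4$. Taylor's theorem and the heat equation give
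$$H_i-H_{i-1}\le\langle a\rangle\,\partial_yH+\tfrac12\big(\langle b\rangle+\langle a\rangle^2\big)\,\partial_y^2H+C|\theta|v^{-2}\big(\langle a\rangle^2+\langle b\rangle^2\big),$$
with derivatives evaluated at $(y_{i-1},v_{i-1})$. Since $\mathbb E_i\omega\le1$ and $H\ge0$, on this event
$$\mathbb E_i[\omega H_i]-H_{i-1}\le C|\theta|\left(\frac{\sqrt{\kappa_id_i}+\kappa_i}{v}+\frac{\sqrt{\kappa_i\bar s_i}+d_i}{v^{3/2}}+\frac{\bar s_i}{v^2}\right).$$

Multiply by $M_{i-1}\mathbf 1_{\{i\le\tau\}}$, take expectations, and sum over $i$. By Cauchy–Schwarz, (21) and Proposition 6,
$$\mathbb E[M_\tau H_\tau]-H(y,v)\le C|\theta|\big(v^{23/48-1}+v^{23/24-3/2}+v^{-1}\big)\le C|\theta|\,v^{-1/2-\gamma}.$$
With (20), this proves the lemma. ∎

**Completion of the proof.** Let $\psi_n$ be the probability density proportional to $\exp(-\gamma2^{-n/2}|y|)$. It satisfies $\psi_n(y-t)\ge\psi_n(y)\exp(-\gamma2^{-n/2}|t|)$. Hence there is an absolute constant $A_0\ge1$ such that, for $2^{n-1}<v\le2^n$,
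$$v^{-1/2}e^{-\gamma|y|/\sqrt v}\le A_0\,(\varphi_v*\psi_n)(y).\tag{22}$$

Under the hypotheses of Lemma 10, the excess $\Phi(y)-(\varphi_v*\theta)(y)$ is at most $C|\theta|v^{-1/2-\gamma}$. By (19), it is also at most $e^{2-|y|/\sqrt v}$. Take the geometric mean of these two bounds with weights $1-\gamma$ and $\gamma$. Since $(\frac12+\gamma)(1-\gamma)\ge\frac12+\frac\gamma3$, (22) gives
$$\Phi-\varphi_v*\theta\le C_*|\theta|\,2^{-n\gamma/3}\,\varphi_v*\psi_n,$$
where $C_*\le e^{A\Lambda}$ is independent of $n$ and $\theta$. In other words, the measure $\theta+C_*|\theta|2^{-n\gamma/3}\psi_n$ controls scale $n$.

Choose an integer $n_0\le A\Lambda$ with $2^{n_0-1}\ge\Lambda^2$ and $C_*2^{-n_0\gamma/3}\le1$. By (19) and (22), the measure $\theta_{n_0}=e^2A_02^{n_0/2}\psi_{n_0}$ controls scale $n_0$. By induction, every scale $n\ge n_0$ is controlled by a measure $\theta_n$ with
$$|\theta_n|\le e^2A_02^{n_0/2}\prod_{l\ge1}\big(1+2^{-l\gamma/3}\big)\lesssim1.$$
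Thus, for $2^{n-1}<v\le2^n$ with $n\ge n_0$, we have $\Phi\le|\theta_n|/\sqrt{2\pi v}\lesssim(1+v)^{-1/2}$. For $v\le2^{n_0-1}$, the bound $\Phi\le\mathbb EW\le1$ suffices. This proves Theorem 4, and with it Theorems 1–3. ∎
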